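# Pro-p Iwahori invariants beyond Gorenstein projective modules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak F$ be a nonarchimedean local field with integers $O$, uniformizer $\varpi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $G$ be the group of $\mathfrak F$-points of a split connected reductive group, $\Delta$ its set of simple roots, and $I$ a pro-$p$ Iwahori subgroup. Let $k$ be any field of characteristic $p$. Put $X=\operatorname{ind}_I^Gk$ and $H=\operatorname{End}_G(X)^{\rm op}$. The functors
$$FM=X\otimes_HM,\qquad UV=V^I$$
form an adjunction between left $H$-modules and smooth representations of $G$, with unit $\eta$. The centre of $H$ contains standard elements $z_\alpha$ for $\alpha\in\Delta$, recalled in §2. Put $\zeta=\prod_\alpha z_\alpha$.

### Known results

* Dupré and Kohlhaase [DK, Thm. 5.4] show that $U$ is an equivalence from a category $\mathcal C(G)$ onto the Gorenstein projective $H$-modules.
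* Abe [Ab1] obtains an equivalence onto the *finite-dimensional* $H[1/\zeta]$-modules, for $k$ algebraically closed. He also shows that $\eta$ is injective on all $H[1/\zeta]$-modules.
* For $GL_2(\mathbb Q_p)$ and $SL_2(\mathbb Q_p)$ there is an equivalence onto all modules [Ol1, Ko1, OS2]. For $SL_2(\mathfrak F)$, Ollivier and Schneider [OS2] treat all $\zeta$-torsion-free modules, under mild hypotheses on $p$ and $k$.
* In higher rank, the embedding theorem of [OS2] is conditional on their hypothesis **(sur)**: that $H$ is a direct summand of the right $H$-module $X$.
* Kozioł [Ko2] shows that $U$ is not an equivalence on all representations generated by their $I$-invariants if $\mathfrak F\ne\mathbb Q_p$, $p>7$ and $G$ is not a torus.

### New results

Call two simple roots *adjacent* if they are joined in the Dynkin diagram. Call $J\subset\Delta$ *independent* if it contains no adjacent pair. Put $y_J=\prod_{\alpha\notin J}z_\alpha$, so that $y_\emptyset=\zeta$.

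**Definition.** An $H$-module $M$ is *regular* if it satisfies the following conditions.

* $(K_{\alpha\beta})$ For each adjacent pair $\alpha,\beta$, the Koszul sequence
$$0\to M\xrightarrow{m\mapsto(z_\alpha m,\,z_\beta m)}M^2\xrightarrow{(a,b)\mapsto z_\beta a-z_\alpha b}M$$
is exact.
* $(T)$ The element $\zeta$ acts injectively on $M$. **This condition is omitted if $\mathfrak F=\mathbb Q_p$.**

Let $\mathcal D(G)$ be the full category of smooth representations $V$ such that $V$ is generated by $UV$, the module $UV$ is regular, and each operator $z_\alpha$ on $UV$ extends to a $G$-endomorphism of $V$.

**Theorem A.** *The functor $U$ is an equivalence from $\mathcal D(G)$ onto the category of all regular $H$-modules, and $\mathcal C(G)\subset\mathcal D(G)$.*

*Regular modules are closed under kernels, extensions, products and filtered colimits. They include all flat modules, all second syzygies and all $H[1/\zeta]$-modules. If $\mathfrak F=\mathbb Q_p$, they also include all $H[1/y_J]$-modules with $J$ independent.*

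Gorenstein projective modules are second syzygies, so Theorem A extends the equivalences of [DK] and [Ab1] simultaneously. The following cases are covered by neither.

* Infinite-dimensional $H[1/\zeta]$-modules, when $G$ is not a torus.
* Second syzygies of nonzero finite-dimensional modules $N$, for $G$ semisimple of rank $d\ge3$. These are not Gorenstein projective, since $\operatorname{Ext}^d_H(N,H)\neq0$ [OS1, Thm. 0.2].
* For $GL_3(\mathbb Q_p)$, finite-dimensional modules without supersingular composition factors on which $\zeta$ is not invertible.

The main step is the following theorem.

**Theorem B.** *Let $J$ be independent and let $N$ be any $H[1/y_J]$-module.*

1. *The map $\eta_N$ is injective.*
2. *If $J=\emptyset$ or $\mathfrak F=\mathbb Q_p$, then $\eta_N$ is bijective and $\operatorname{Tor}^H_i(X,N)=0$ for all $i>0$.*

The conditions at adjacent roots cannot be dropped in general.

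**Theorem C.**

1. *Let $\mathfrak F=\mathbb Q_p$. Suppose the root system of $G$ is irreducible and not of type $C_n$ for any $n\geq1$; for example, $G=GL_n(\mathbb Q_p)$ with $n\ge3$. Then some simple supersingular $H$-module $S$ has $X\otimes_HS=0$. Thus $S$ embeds in $V^I$ for no smooth representation $V$.*
2. *Let $J=\{\alpha,\beta\}\subset\Delta$. Suppose that $J$ has type $A_2$ and $\mathfrak F/\mathbb Q_p$ is unramified, or that $J$ has type $G_2$ and $\mathfrak F=\mathbb Q_p$. Then $\eta_N$ is not injective for some $H[1/y_J]$-module $N$. In particular, **(sur)** is false.*
3. *In the situation of (2), some submodule $M\subset H^n$ satisfies every condition for regularity other than $(K_{\alpha\beta})$, and lies in the essential image of no full subcategory containing $X$ on which $U$ is full.*

Part (1) answers Question 13 of Abe–Henniart–Herzig–Vignéras [AHHV] in the negative. Their Question 11 also has a negative answer (§5).

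For $\mathfrak F=\mathbb Q_p$ and a Dynkin diagram without double edges, Theorems B and C give an exact criterion: *$\eta$ is bijective on all $H[1/y_J]$-modules if and only if $J$ is independent.* I do not prove sharpness at double edges, or over ramified or equal-characteristic fields.

Section 6 adds two complements in the general setting of [DK], one of which answers the question at the end of their §4.

## 2. Preliminaries

We use two standard facts throughout. The functor $U$ commutes with filtered colimits. A map of smooth representations is injective if it is injective on $I$-invariants. Results stated in the literature for right modules are transported by the anti-involution $T_g\mapsto T_{g^{-1}}$.

### Central elements

Fix a split maximal torus $T$ with Weyl group $W_0$, such that $I$ corresponds to the fundamental alcove $C$. The algebra $H$ has a basis $(T_w)$ indexed by $\widetilde W=N_G(T)/(T\cap I)$. For a cocharacter $\mu$, the element $t_\mu=\mu(\varpi)^{-1}$ translates the apartment by $\mu$.

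We use the integral Bernstein elements $E(\mu)$, normalized by $E(\mu)=T_{t_\mu}$ for dominant $\mu$. The following facts are in [Vi1] and [Ol2, §2].

* $E(\mu)$ is $T_{t_\mu}$ plus terms of smaller length.
* $E(\mu)E(\mu')$ equals $E(\mu+\mu')$ if $\mu,\mu'$ lie in a common closed Weyl chamber, and is zero otherwise.
* For dominant $\lambda$, the elements $z_\lambda=\sum_{\mu\in W_0\lambda}E(\mu)$ are central and satisfy $z_\lambda z_{\lambda'}=z_{\lambda+\lambda'}$. They span a finitely generated algebra $R$, and $H$ is a finite $R$-module.

For $\alpha\in\Delta$, choose $\lambda_\alpha$ orthogonal to $\Delta\setminus\{\alpha\}$ with $\langle\alpha,\lambda_\alpha\rangle>0$. Put $z_\alpha=z_{\lambda_\alpha}$. A simple module is supersingular when all $z_\alpha$ kill it.

**Lemma 1.** *The module $H$ satisfies $(T)$ and every $(K_{\alpha\beta})$.*

*Proof.* For $w\in\widetilde W$, let $c(w)\in W_0$ carry the dominant Weyl chamber to the chamber containing $wC$. For dominant $\lambda$ put $\lambda*w=t_{c(w)\lambda}w$. Then $c(\lambda*w)=c(w)$, and $w\mapsto\lambda*w$ is injective.

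For a positive root $a$, let $n_a(w)$ be the integer part of $a$ on $wC$. Then
$$\ell(w)=\sum_{a>0}|n_a(w)|,\qquad \ell(c(w))=\#\{a>0:n_a(w)<0\},$$
and $n_a(t_\mu w)=n_a(w)+\langle a,\mu\rangle$. Hence $\ell(t_\mu w)=\ell(t_\mu)+\ell(w)$ if and only if $\langle a,\mu\rangle n_a(w)\ge0$ for all $a>0$. In that case $\ell(c(t_\mu w))\ge\ell(c(w))$, with equality exactly when $c(w)^{-1}\mu$ is dominant.

Give $T_w$ the degree $(\ell(w),-\ell(c(w)))$. These degrees are well ordered lexicographically. We have shown that
$$z_\lambda T_w=T_{\lambda*w}+\text{terms of lower degree},$$
and $\lambda*$ raises all degrees by $(\ell(t_\lambda),0)$. So the top-degree part of $z_\lambda h$ is obtained by applying $\lambda*$ to that of $h$. In particular $z_\lambda$ is injective.

Suppose $z_\beta h=z_\alpha h'$ with $h\ne0$. Every $w$ in the top-degree part of $h$ satisfies $\lambda_\beta*w\in\lambda_\alpha*\widetilde W$. An element $w'$ lies in $\lambda_\alpha*\widetilde W$ exactly when $\alpha>\langle\alpha,\lambda_\alpha\rangle$ on $c(w')^{-1}w'C$. This condition is unaffected by $\lambda_\beta*$, so $w\in\lambda_\alpha*\widetilde W$.

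We can therefore lower the degree of $h$ by subtracting an element of $z_\alpha H$. By induction $h=z_\alpha h''$, and then $h'=z_\beta h''$. ∎

### Results quoted

For $J\subset\Delta$, let $P_J$ be the standard parabolic subgroup and $L_J$ its Levi subgroup. Write $H_J,X_J,F_J,U_J,E^J,z^J_\lambda$ for the objects attached to $L_J$.

**(I) Parabolic induction** ([Vi2], [Ab3], [OV, §4]). A subalgebra $H_J^-\subset H_J$ embeds in $H$ by a map $\theta$ preserving the basis elements $T_w$. The algebra $H_J$ is its localization at the central element $T_{t_\nu}$, where $\nu=\sum_{\alpha\notin J}\lambda_\alpha$. The functor $\operatorname{Ind}_J=H\otimes_{H_J^-}(-)$ is exact and faithful and preserves finite-dimensionality. It has an exact left adjoint, so it preserves injectives. There are natural isomorphisms
$$U\operatorname{Ind}_{P_J}^G\cong\operatorname{Ind}_JU_J,\qquad F\operatorname{Ind}_J\cong\operatorname{Ind}_{P_J}^GF_J.$$
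Finally, if $\mu$ is $W_J$-conjugate to a dominant cocharacter, then $E^J(\mu)\in H_J^-$ and $\theta(E^J(\mu))=E(\mu)$.

We note two consequences. The product rule for the $E(\mu)$ gives $z_\lambda T_{t_\nu}=\theta(z_\lambda^JT_{t_\nu})$. Since $T_{t_\nu}$ is invertible in $H_J$,
$$z_\lambda\text{ acts on }\operatorname{Ind}_JN\text{ as }\operatorname{Ind}_J(z^J_\lambda).\tag{1}$$
Here $z^J_{\lambda_\alpha}$ is a unit if $\alpha\notin J$.

Next, $\operatorname{Ind}_JH_J$ is a filtered colimit of copies of $H$, hence is flat. Inducing a free resolution of $N$ therefore gives
$$\operatorname{Tor}_i^H(X,\operatorname{Ind}_JN)\cong\operatorname{Ind}_{P_J}^G\operatorname{Tor}_i^{H_J}(X_J,N).\tag{2}$$

**(II) Classification** ([Ab2], in the form given in [AHV]). Let $k$ be algebraically closed and let $S$ be a simple $H$-module. There exist mutually orthogonal subsets $A,A'\subset\Delta$, a simple supersingular $H_A$-module $\tau$, and a simple subquotient $S'$ of the $H_{A\cup A'}$-module induced from $\tau$, such that
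$$S\cong\operatorname{Ind}_{A\cup A'}S'.$$
If $A=\emptyset$, then $S$ is a quotient of $\operatorname{Ind}_J(U_J\psi)$ for some $J$ and some smooth character $\psi$ of $L_J$.

By (1), $A=\{\alpha:z_\alpha S=0\}$, and $z^{A\cup A'}_{\lambda_\gamma}$ is invertible on $S'$ for $\gamma\in A'$.

**(III) Abe's theorem** [Ab1, §4]. If $k$ is algebraically closed, then $\eta$ is bijective on finite-dimensional $H[1/\zeta]$-modules.

**(IV) Rank one** [OS2, §§2.1, 3]. For $SL_2(\mathfrak F)$, hypothesis (sur) holds, so $\eta$ is always injective. For $SL_2(\mathbb Q_p)$, the map $\eta$ is always bijective.

**(V) The building** [OS1, Rem. 3.2, Props. 4.21 and 4.25]. For a facet $\sigma$ of the semisimple building, let $\mathcal P_\sigma$ be its parahoric subgroup, with pro-$p$ radical $I_\sigma$. The oriented chain complex of the coefficient system $\sigma\mapsto X^{I_\sigma}$ is a resolution of $X$ by right $H$-modules.

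For $\sigma\subset\overline C$, put $X_\sigma=\operatorname{ind}_I^{\mathcal P_\sigma}k$ and $H_\sigma=X_\sigma^I$. Then $H$ is free over $H_\sigma$ and $X^{I_\sigma}=X_\sigma\otimes_{H_\sigma}H$.

### The simply connected cover

Let $\pi:\widetilde G\to G$ come from the simply connected cover of the derived group. Let $\widetilde I,\widetilde X,\widetilde H$ be attached to $\widetilde G$ and $C$.

**Lemma 2.** *The map $T_w\mapsto T_{\pi(w)}$ is a homomorphism $\widetilde H\to H$ sending $z_\lambda$ to $z_{\pi\lambda}$, and $X=\widetilde X\otimes_{\widetilde H}H$.*

*Proof.* The map $\widetilde Iw\widetilde I/\widetilde I\to I\pi(w)I/I$ is bijective, since both sides parametrize the same $q^{\ell(w)}$ chambers. So the equivariant map $\pi_*:\widetilde X\to X$ sends $T_w$ to $T_{\pi(w)}$ and satisfies $\pi_*(xh)=\pi_*(x)\pi_*(h)$.

This also holds over $\mathbb Z$. There $E(\mu)$ equals $T_{t_{\mu+\nu}}T_{t_\nu}^{-1}$, for $\nu$ sufficiently dominant, times a power of $q$ determined by lengths. So $\pi_*$ respects the elements $E(\mu)$ and $z_\lambda$.

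Let $\Gamma=\operatorname{Stab}_G(C)/I$, and define $\widetilde\Gamma$ likewise. As right $k[\Gamma]$-modules, $X$ is free on the chambers of the building and $H$ is free on the alcoves of the apartment. The same holds for $\widetilde G$, and $\pi_*$ takes such bases to bases. Thus
$$X=\widetilde X\otimes_{k[\widetilde\Gamma]}k[\Gamma],\qquad H=\widetilde H\otimes_{k[\widetilde\Gamma]}k[\Gamma],$$
and the last assertion follows. ∎

## 3. Proof of Theorem B

Call $N$ *good* if $\eta_N$ is bijective and $\operatorname{Tor}_i^H(X,N)=0$ for all $i>0$. Good modules are closed under direct summands and filtered colimits. By the long exact Tor sequence and left exactness of $U$, they are also closed under extensions and kernels of surjections.

For a field extension $k'/k$, an $H_{k'}$-module is good over $k'$ exactly when its underlying $H$-module is good.

**Lemma 3.** *Let $y\in R$. Suppose that, for every algebraically closed $k'\supset k$, every simple $H_{k'}$-module on which $y$ is invertible is good. Then every $H[1/y]$-module is good.*

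*Proof.* It suffices to treat finitely generated $H[1/y]$-modules. Suppose one is not good. Choose such a module $N$ whose annihilator $\mathfrak p$ in the noetherian ring $R[1/y]$ is maximal.

The ideal $\mathfrak p$ is prime. Indeed, if $ab\in\mathfrak p$ with $a,b\notin\mathfrak p$, then $aN$ and $N/aN$ have larger annihilators, so $N$ would be good.

The torsion submodule of $N$ over $R[1/y]/\mathfrak p$ also has a larger annihilator, so it is good. We may therefore assume that $N\subset N_{\mathfrak p}$.

The module $N_{\mathfrak p}$ is finite-dimensional over the residue field $\kappa$ of $\mathfrak p$. It is a direct summand of $N_{\mathfrak p}\otimes_\kappa\overline\kappa$, which is good by hypothesis. The quotient $N_{\mathfrak p}/N$ is a filtered union of finitely generated modules with larger annihilators, so it is good. Hence $N=\ker(N_{\mathfrak p}\to N_{\mathfrak p}/N)$ is good, a contradiction. ∎

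### Step 1. Every $H[1/\zeta]$-module is good

By Lemma 3 and (III), it suffices to take $k$ algebraically closed and to prove that the higher Tor groups vanish on finite-dimensional $H[1/\zeta]$-modules.

First let $\psi$ be a smooth character of $G$, and let $\sigma\subset\overline C$. The character $\psi$ is trivial on $I$, and $[\mathcal P_\sigma:I]$ is prime to $p$. So $\psi|_{\mathcal P_\sigma}$ is a direct summand of $X_\sigma$. Consequently $U\psi$ is projective over $H_\sigma$, and the counit $X_\sigma\otimes_{H_\sigma}U\psi\to\psi$ is bijective.

By (V), $\operatorname{Tor}_i^H(X^{I_\sigma},U\psi)=0$ for $i>0$, and the counit identifies $X^{I_\sigma}\otimes_HU\psi$ with $\psi$. By translation, this holds for every facet, compatibly with the transition maps. So $\operatorname{Tor}_i^H(X,U\psi)$ is the $i$-th homology of the building with constant coefficients, which vanishes for $i>0$.

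Apply this to Levi subgroups and use (2) and (II). Every simple module $S$ on which $\zeta$ is invertible then fits into an exact sequence
$$0\to N'\to Q\to S\to0,$$
where $Q$ is finite-dimensional and has no higher Tor. By Fitting's lemma we may assume that $\zeta$ is invertible on $Q$.

By (III), $FN'\to FQ$ is injective on invariants, hence injective. So $\operatorname{Tor}_1^H(X,S)=0$, and $\operatorname{Tor}_1^H(X,-)$ vanishes on all finite-dimensional $H[1/\zeta]$-modules. The isomorphisms $\operatorname{Tor}_{i+1}^H(X,S)\cong\operatorname{Tor}_i^H(X,N')$ give the higher vanishing by induction on $i$.

### Step 2. Isolated vertices

*Suppose that $A\subset\Delta$ consists of isolated vertices of the Dynkin diagram, and let $N$ be an $H[1/y_A]$-module. Then $\eta_N$ is injective. If $\mathfrak F=\mathbb Q_p$, then $N$ is good.*

Write $\widetilde G=G_1\times\dots\times G_r\times G'$, where $G_i=SL_2(\mathfrak F)$ and $G'$ has simple roots $\Delta\setminus A$. With the evident notation, Lemma 2 gives
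$$FN=X_1\otimes_{H_1}\bigl(\cdots X_r\otimes_{H_r}(X'\otimes_{H'}N)\bigr).$$
The map $N\to FN$ is the composite of the units for the factors.

The element $\zeta'\in H'$ maps to some $z_\lambda$ with $\lambda$ orthogonal to $A$. This divides a power of $y_A$, so it is invertible on $N$. By Step 1, the unit for $G'$ identifies $N$ with the $I'$-invariants of $X'\otimes_{H'}N$. The other units are injective by (IV). Hence $\eta_N$ is injective.

If $\mathfrak F=\mathbb Q_p$, then each of the other units has the $I_i$-invariants as its image. So $N=(FN)^{\widetilde I}$, and therefore $N=(FN)^I$. It follows that $F$ preserves injections of $H[1/y_A]$-modules. Thus $X[1/y_A]$ is flat over $H[1/y_A]$, and $N$ is good.

### Step 3. Conclusion

Let $J$ be independent. Over an algebraically closed field, let $S$ be a simple module on which $y_J$ is invertible. Write $S=\operatorname{Ind}_DS'$ as in (II), with $D=A\cup A'$. Since $A\subset J$ and $A\perp A'$, the vertices of $A$ are isolated in $D$. So Step 2 applies to $L_D$.

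*Proof of B(1).* By extension of scalars we may assume $k$ algebraically closed. Suppose $0\neq x\in\ker\eta_N$. Choose a simple quotient $S$ of the $H[1/y_J]$-module $H[1/y_J]x$. It is finite-dimensional by the Nullstellensatz, hence simple over $H$. Write $S=\operatorname{Ind}_DS'$ as above.

Let $\mathcal E$ be the injective hull of $S'$. For $\gamma\in A'$, the central element $z^D_{\lambda_\gamma}$ is injective on $S'$, hence on $\mathcal E$. It is then bijective on $\mathcal E$, since $\mathcal E$ is an indecomposable injective. Step 2 gives $\mathcal E\subset U_DF_D\mathcal E$. By (I),
$$S\subset\operatorname{Ind}_D\mathcal E\subset UV,\qquad V=\operatorname{Ind}_{P_D}^GF_D\mathcal E,$$
and $\operatorname{Ind}_D\mathcal E$ is injective.

So the map $H[1/y_J]x\to S$ extends to a map $N\to UV$ which does not kill $x$. By adjunction this map factors through $\eta_N$, a contradiction.

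*Proof of B(2).* The case $J=\emptyset$ is Step 1. Let $\mathfrak F=\mathbb Q_p$. By Lemma 3 it suffices to show that $S=\operatorname{Ind}_DS'$ is good.

The module $S'$ is good by Step 2. So the higher Tor groups of $S$ vanish by (2), and (I) gives $UFS\cong\operatorname{Ind}_DU_DF_DS'\cong S$. Since $S$ is finite-dimensional, the injective map $\eta_S$ is bijective. ∎

## 4. Proof of Theorem A

**The class of regular modules.** Let a polynomial ring $k[a,b]$ act on $M$ through $z_\alpha,z_\beta$. Condition $(K_{\alpha\beta})$ says that
$$\operatorname{Ext}^i_{k[a,b]}(k,M)=0\qquad(i=0,1).$$
The long exact sequence gives closure under extensions and kernels. Closure under products and filtered colimits is clear from the definition.

By Lemma 1 and Lazard's theorem, flat modules are regular. Hence so are second syzygies. Condition $(K_{\alpha\beta})$ holds whenever $z_\alpha$ or $z_\beta$ is invertible, which gives the remaining examples.

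Objects of $\mathcal C(G)$ are generated by their invariants, which are Gorenstein projective, and $U$ is full on $\mathcal C(G)$ [DK, Thm. 5.4]. So $\mathcal C(G)\subset\mathcal D(G)$.

**An observation.** We use the following fact twice.

> $(*)$ If $Q\neq0$ is an $R$-module with $Q[1/y_J]=0$ for all independent $J$, then some nonzero element of $Q$ is killed by both $z_\alpha$ and $z_\beta$, for some adjacent pair $\alpha,\beta$.

To see this, take an associated prime $\mathfrak p$ of $Q$ and put $J=\{\alpha:z_\alpha\in\mathfrak p\}$. Then $Q[1/y_J]\ne0$, so $J$ is not independent.

**The inverse functor.** Let $\mathcal J$ be the set of all independent subsets if $\mathfrak F=\mathbb Q_p$, and let $\mathcal J=\{\emptyset\}$ otherwise. For a regular module $M$, put
$$M^\sharp=\bigoplus_{J\in\mathcal J}M[1/y_J],\qquad \mathbb TM=\operatorname{im}(FM\to FM^\sharp).$$
Replacing $FM$ by such an image follows the pattern of [OS2] and [DK].

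The map $M\to M^\sharp$ is injective. This follows from $(T)$ if $\mathfrak F\ne\mathbb Q_p$, and from $(*)$ applied to its kernel if $\mathfrak F=\mathbb Q_p$.

By Theorem B(2), $UFM^\sharp=M^\sharp$. Since $\mathbb TM$ is the kernel of $FM^\sharp\to F(M^\sharp/M)$, we obtain
$$M\subset U\mathbb TM\subset M^\sharp,\qquad U\mathbb TM/M=Q:=\ker\eta_{M^\sharp/M}.$$
The formation of $\ker\eta$ commutes with filtered colimits, hence with localization. So Theorem B(1) gives $Q[1/y_J]=0$ for every independent $J$.

Suppose $Q\neq0$. By $(*)$ there are $x\in M^\sharp\setminus M$ and an adjacent pair $\alpha,\beta$ with $z_\alpha x,z_\beta x\in M$. By $(K_{\alpha\beta})$ there is $m\in M$ with
$$z_\alpha(x-m)=z_\beta(x-m)=0.$$
On each summand of $M^\sharp$, one of $z_\alpha,z_\beta$ is invertible. So $x=m$, a contradiction.

Thus $U\mathbb TM=M$, naturally in $M$. The representation $\mathbb TM$ is generated by $M$, and $\mathbb T(z_\alpha)$ extends $z_\alpha$. Hence $\mathbb TM\in\mathcal D(G)$.

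**The equivalence.** Let $V\in\mathcal D(G)$ and $M=UV$. The extensions of the $z_\alpha$ to $V$ are unique and commute, because $M$ generates $V$. Use them to form
$$V^\sharp=\bigoplus_{J\in\mathcal J}V[1/y_J].$$
This representation is generated by $UV^\sharp=M^\sharp$. So the counit $FM^\sharp\to V^\sharp$ is surjective. It is bijective on invariants by Theorem B(2), hence is an isomorphism.

The map $V\to V^\sharp$ is injective on invariants, hence injective. Its image is the subrepresentation generated by $M$, which is $\mathbb TM$. So $\mathbb TU\cong\mathrm{id}$ on $\mathcal D(G)$. ∎

## 5. Proof of Theorem C

In this section $\mathfrak F/\mathbb Q_p$ is unramified and $\varpi=p$.

### A vanishing result for $SL_3$

Let $o=O^3$. Define the *index* of a lattice $L\subset\mathfrak F^3$ to be $\operatorname{length}(L/L')-\operatorname{length}(o/L')$, for any lattice $L'\subset L\cap o$. Below, $Y$ always has index $-1$ and $Z$ has index $1$.

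* A *point* is a lattice of index $0$.
* A *line* is a set of points $\ell(Y,Z)=\{L:Y\subset L\subset Z\}$, where $pZ\subset Y\subset Z$.
* A *plane* is a set of points $\Pi_Y=\{L:L\supset Y\}$ or $\Pi^Z=\{L:L\subset Z\}$.

With the lines $\ell(Y,\cdot)$, the plane $\Pi_Y$ is the projective plane of $p^{-1}Y/Y$. With the lines $\ell(\cdot,Z)$, the plane $\Pi^Z$ is the dual projective plane of $Z/pZ$. Both induce on $\ell(Y,Z)$ the structure of the projective line of $Z/Y$. The triples $Y\subset L\subset Z$ with $pZ\subset Y$ are the chambers of the building, and $SL_3(\mathfrak F)$ permutes them transitively.

**Proposition 4.** *Let $(v_L)$ be vectors in a $k$-vector space, indexed by the points. Assume that:*

1. *$\sum_{L\in\ell}v_L=0$ for every line $\ell$;*
2. *either $q=p$, or there are vectors $u_\ell$ such that $v_L=\sum_{L\in\ell\subset\Pi}u_\ell$ for every plane $\Pi$ and every $L\in\Pi$.*

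*Then $v_o=0$.*

*Proof.* Suppose not. Applying an $\mathbb F_p$-linear form gives an $\mathbb F_p$-valued function $h$ on points which satisfies the same hypotheses and has $h(o)=1$. We will use $h$ to lift the projective plane over $\mathbb F_q$ to $O/p^2$, and then show that no such lift exists.

**(a) On every plane, $1-h$ lies in the span $\mathcal L$ of the indicator functions of lines.** The constant $1$ is the sum of the indicators of the lines through one point. If $q\neq p$, then $h\in\mathcal L$ by hypothesis.

If $q=p$, we use the classical inclusion $\mathcal L^\perp\subset\mathcal L$, proved as follows. Put $n=p^2+p+1$. The incidence matrix $B$ satisfies $BB^t=p\,\mathrm{Id}+\mathbf 1\mathbf 1^t$, so $\det B=\pm(p+1)p^{(n-1)/2}$. Hence $\dim\mathcal L\ge(n+1)/2$. Differences of line indicators lie in $\mathcal L^\perp$, and they span a space of dimension at least $(n-1)/2\geq\dim\mathcal L^\perp$. So they span $\mathcal L^\perp$, which contains $h$.

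**(b) Barycentres.** For a line $\ell\ni o$, the set $\ell\setminus\{o\}$ is an affine line over $\mathbb F_q$. The weights $1-h(L)$ on it have sum $q+h(o)=1$. Let
$$b(\ell)=\sum_{L\in\ell\setminus\{o\}}(1-h(L))\,L\ \in\ \ell\setminus\{o\}$$
be their barycentre. We claim that *each plane $\Pi\ni o$ contains a line $m_\Pi\not\ni o$ passing through $b(\ell)$ for every line $\ell$ with $o\in\ell\subset\Pi$.*

If $q=2$, then $h|_\Pi$ is a nonzero linear form on $\mathbb F_2^3$, and we take its zero line.

Let $q>2$. Write $\Pi=\mathbb P(W)$ and $o=[w]$. The lines of $\Pi$ not through $o$ are the kernels of the linear forms $\xi$ with $\xi(w)=1$. They therefore form an affine space, and $m\mapsto m\cap\ell$ is an affine map to $\ell\setminus\{o\}$.

By (a), write $1-h=\sum_ma_m\mathbf 1_m$ on $\Pi$. A line $m\ni o$ other than $\ell$ misses $\ell\setminus\{o\}$. The line $m=\ell$ contributes nothing to the total weight or to the barycentre, since $q=0$ in $\mathbb F_q$ and $\sum_{c\in\mathbb F_q}c=0$. Therefore
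$$\sum_{m\not\ni o}a_m=1,\qquad b(\ell)=\sum_{m\not\ni o}a_m\,(m\cap\ell).$$
The affine combination $m_\Pi=\sum_{m\not\ni o}a_m\,m$ proves the claim.

**(c) A lifting modulo $p^2$.** A line of $\mathbb P(o/po)$ has the form $Y/po$ with $Y\subset o$. Write $m_{\Pi_Y}=\ell(Y,Z_Y)$, so that $o\not\subset Z_Y$. The module $o/pZ_Y$ has length two and is not killed by $p$. So it is isomorphic to $O/p^2$, and $pZ_Y/p^2o$ is a line of $\mathbb P^2(O/p^2)$ lifting $Y/po$.

A point of $\mathbb P(o/po)$ has the form $pZ/po$ with $Z\supset o$. Write $m_{\Pi^Z}=\ell(Y_Z,Z)$, so that $Y_Z\not\subset o$. Choose $x_Z\in pY_Z\setminus po$. It defines a point of $\mathbb P^2(O/p^2)$ lifting $pZ/po$.

Suppose the point lies on the line, that is, $pZ\subset Y$. Then $\ell=\ell(Y,Z)$ is a line through $o$ in both $\Pi_Y$ and $\Pi^Z$. By (b),
$$Y_Z\subset b(\ell)\subset Z_Y,$$
so $x_Z\in pZ_Y$. We have thus lifted all points and lines of $\mathbb P^2(\mathbb F_q)$ to $O/p^2$, preserving incidence.

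**(d) No such lifting exists.** This known fact (compare [AZ]) follows from von Staudt's construction of addition. Over $O/p^2$, two points with distinct reductions lie on a unique line. Dually, two lines with distinct reductions meet in a unique point. So the lifting respects joins and intersections.

After a projective transformation congruent to the identity, we may assume that $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$ lift to the points with the same coordinates. The same is then true of the point $(1:1:0)$ and of the lines $y=0$ and $y=z$.

Join $(n:0:1)$ to $(1:1:0)$ and intersect with $y=z$. This gives $(n+1:1:1)$. Join this point to $(0:1:0)$ and intersect with $y=0$. This gives $(n+1:0:1)$. Every step is nondegenerate modulo $p$.

By induction, $(\bar n:0:1)$ lifts to $(n:0:1)$ for every integer $n\ge0$. Comparing $n=0$ and $n=p$ gives $p=0$ in $O/p^2$, a contradiction. ∎

### Translation to Hecke modules

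Let $\mathcal B\supset I$ be the Iwahori subgroup. Let $H_{\rm aff}\subset H$ be generated by the $T_t$ with $t\in T(\mathbb F_q)$ and the $T_s$ with $s$ a simple affine reflection. Then $H$ is free over $H_{\rm aff}$, with a basis containing $1$.

The quotient of $H_{\rm aff}$ by the relations $T_t=1$ is the 0-Hecke algebra. It is presented by idempotents $e_s=T_s+1$ satisfying the braid relations. On the $\mathcal B$-invariants of a representation,
$$e_sv=\sum_{g\in\mathcal P_s/\mathcal B}gv,\qquad\text{where }\mathcal P_s=\mathcal B\cup\mathcal Bs\mathcal B.$$
In particular, $e_sv=v$ implies that $\mathcal P_s$ fixes $v$.

**Proof of C(1).** Let $s_0$ be the simple affine reflection attached to the highest root $\vartheta$. Let $\chi$ be the character of the 0-Hecke algebra with $\chi(e_{s_0})=0$ and $\chi(e_s)=1$ for $s\ne s_0$. Put $N=H\otimes_{H_{\rm aff}}\chi$, and let $v\in FN$ be the image of its generator. Then $v$ is fixed by the hyperspecial subgroup $G(O)$, and
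$$\sum_{g\in\mathcal P_{s_0}/\mathcal B}gv=0.$$

Outside type $C_n$, the long roots contain a closed subsystem of type $A_2$. All long roots are conjugate under $W_0$. So there is a homomorphism $\phi:SL_3\to G$ over $O$ identifying the root groups of plus and minus the highest root of $SL_3$ with those of $\pm\vartheta$.

Representatives for $\mathcal P_{s_0}/\mathcal B$ can be chosen in the rank-one subgroup generated by these root groups. They are thus the images under $\phi$ of such representatives for $SL_3$. The latter move $o$ through the $p+1$ points of a line.

Hence the vectors $v_{go}=\phi(g)v$ are well defined and satisfy Proposition 4. So $v=0$. Since $v$ generates $FN$, we get $FN=0$.

The nonzero cyclic module $N$ has a simple quotient $S$, and $FS=0$. The module $S$ contains $\chi$, which is not a twist of the trivial or sign character. So $S$ is supersingular by [Ol2, Thm. 5.14]. ∎

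**Proof of C(2).** We first find an $H_J$-module $N_J$ and a nonzero vector $v\in\ker\eta_{N_J}$. In type $G_2$, use C(1).

In type $A_2$, write $e_i=e_{s_i}$ and define $N_0=ku\oplus kv$ by
$$e_0u=u,\quad e_0v=0,\qquad e_iu=e_iv=v\quad(i=1,2).\tag{3}$$
These operators are idempotent. The braid relations hold because $e_1=e_2$ and $e_0e_ie_0=e_ie_0e_i=0$. Put $N_J=H_J\otimes_{H_{J,\rm aff}}N_0$, and let $SL_3(\mathfrak F)$ act on $F_JN_J$ through the simply connected cover.

Let $Y\subset o\subset Z$ be the base chamber. The vector $\eta(v)$ is fixed by the stabilizer of $o$, and $\eta(u)$ is fixed by the stabilizer of $\ell(Y,Z)$. Their translates give vectors $v_L$ and $u_\ell$.

The relation $e_0v=0$ gives hypothesis (1) of Proposition 4. The relations $e_1u=v$ and $e_2u=v$ give hypothesis (2), one for each type of plane. So $\eta(v)=0$.

In either type, the map $f:H_J\to N_J$ with $f(1)=v$ is nonzero, and $F_Jf=0$. By (I), $\operatorname{Ind}_Jf\ne0$ and $F(\operatorname{Ind}_Jf)=0$. So, for $N=\operatorname{Ind}_JN_J$, the nonzero image of $\operatorname{Ind}_Jf$ lies in $\ker\eta_N$. By (1), $y_J$ is invertible on $N$. Finally, (sur) would make every $\eta_N$ injective. ∎

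**Proof of C(3).** Since $F$ commutes with filtered colimits, some finitely generated submodule $N'\subset N$ has $\ker\eta_{N'}\ne0$. Choose an exact sequence
$$0\to M\to H^n\to N'\to0.$$
The module $M$ satisfies $(T)$ by Lemma 1. For an adjacent pair $\{\gamma,\delta\}\ne J$, one of $z_\gamma,z_\delta$ is injective on $N'$. So $(K_{\gamma\delta})$ for $M$ follows from Lemma 1 and the Ext sequence in §4.

Suppose $M\cong UV$, with $V$ in a full subcategory containing $X$ on which $U$ is full. The $n$ coordinate maps $M\to H$ lift to a map $V\to X^n$. It is injective on invariants, hence injective.

Its image contains $k[G]M=\ker(X^n\to FN')$. The invariants of this kernel form the preimage of $\ker\eta_{N'}$ in $H^n$, which is strictly larger than $M$. This contradicts $UV=M$. ∎

### Question 11 of [AHHV]

Let $K$ be a special parahoric subgroup, $W$ an irreducible representation of $K$, and $\xi$ a character of the corresponding spherical Hecke algebra. The question asks whether
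$$\xi\otimes(\operatorname{ind}_K^GW)^I\longrightarrow\xi\otimes\operatorname{ind}_K^GW$$
is injective. It need not be. Take $G=PGL_3(\mathfrak F)$, $k$ algebraically closed, and $W$ the Steinberg representation.

By [Ol3], the module $Q=(\operatorname{ind}_K^GW)^I$ is generated by a vector $w$ subject only to the relations $T_tw=w$ and $e_1w=e_2w=0$. Moreover, $\operatorname{End}_H(Q)$ is the spherical Hecke algebra.

Let $N=H\otimes_{H_{\rm aff}}N_0$. Exactly one of its six composition factors over $H_{\rm aff}$ has $e_1=e_2=0$. So $\operatorname{Hom}_H(Q,N)$ is the line spanned by $w\mapsto u-v$. Let $\xi$ be the character by which $\operatorname{End}_H(Q)$ acts on this line.

For $i=1,2$, the vector $T_{s_i}T_{s_0}w$ is killed by $e_0$ and $e_i$. It therefore equals $T_\omega\varphi(w)$ for some $\omega$ of length zero and some $\varphi\in\operatorname{End}_H(Q)$. Its image in $N$ is $T_{s_i}v=0$. Hence $\xi(\varphi)=0$, and the vector vanishes in $\xi\otimes Q$.

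It follows that $e_0w$ and $T_{s_0}w$ satisfy the relations (3) in $\xi\otimes Q$, in place of $u$ and $v$. The second vector is nonzero, since it maps to $v\in N$. By the proof of C(2), it is killed by every $H$-linear map to the invariants of a representation. In particular, the displayed map is not injective.

## 6. Two complements in the general setting

Now let $G$ be any topological group with an open pro-$p$ subgroup $I$, as in [DK]. Both statements below are formal.

**Proposition 5.** *Without any Gorenstein hypothesis, $U$ is an equivalence from a full subcategory of smooth representations onto the category of modules $M$ with the following property. There is an exact sequence $0\to M\to P^0\to P^1$, with the $P^i$ projective, such that every map from $M$ to a projective module extends to $P^0$.*

This class contains the Gorenstein projective modules. The proof is a variant of the argument of Cabanes used in [DK].

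*Proof.* The unit is bijective on projective modules. Put $V_M=k[G]M\subset FP^0$. Then
$$M\subset UV_M\subset U\ker(FP^0\to FP^1)=M.$$
Any map $M\to M'$ extends to $P^0\to P'^0$, and so lifts to $V_M\to V_{M'}$. The lift is unique because $M$ generates $V_M$. ∎

For Gorenstein $H$, the end of [DK, §4] introduces a stable homotopy category with morphism sets $\varinjlim_m[\Omega^mV,\Omega^mW]$. It leaves open whether passing to this category improves the functor $RU$.

**Proposition 6.** *If $H$ is Gorenstein, then $\underline{RU}:\underline{\mathrm{Ho}}(\mathrm{Rep}^\infty_k(G))\to\mathrm{Ho}(\mathrm{Mod}(H))$ is an equivalence.*

*Proof.* Let $H$ be $n$-Gorenstein. The functor $\omega V=\ker(X\otimes_kUV\to V)$ induces $\Omega$ [DK, Lemma 4.23]. The module $U\omega^nV$ is an $n$-th syzygy, so it is Gorenstein projective.

Put $\Phi V=k[G]\cdot U\omega^{n+1}V$. It embeds in $X\otimes_kU\omega^nV$, and on invariants the cokernel is $U\omega^nV$. So $\Phi V\in\mathcal C(G)$ by [DK, Prop. 5.5]. The inclusion $\Phi V\subset\omega^{n+1}V$ is a natural weak equivalence. Writing $i$ for the inclusion of $\mathcal C(G)$, we get
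$$\Omega^{n+1}\cong\mathrm{Ho}(i)\circ\mathrm{Ho}(\Phi).$$

By [DK, Thm. 5.11], $RU\circ\mathrm{Ho}(i)$ is an equivalence. Hence $RU$ is essentially surjective, and it is full between objects of the form $\Omega^{n+1}V$. So $\underline{RU}$ is essentially surjective and full.

Finally, suppose $RUf=RUg$. Since $RU$ commutes with $\Omega$, the same equivalence gives $\mathrm{Ho}(\Phi)f=\mathrm{Ho}(\Phi)g$. Hence $\Omega^{n+1}f=\Omega^{n+1}g$, and $\underline{RU}$ is faithful. ∎
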